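\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[A converse to the Beurling dimension bound]{A converse to the Beurling dimension bound for exponential frames}
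\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han, Sun and Weber proved that a Fourier frame on a separated self-similar measure of Hausdorff dimension $s$ has Beurling dimension at most $s$. We prove a converse. Let $\lambda_1<\lambda_2<\cdots$ be any sequence with gaps tending to infinity. If its Beurling dimension is less than $s$, then the exponentials $e^{2\pi i\lambda_nx}$ form a Riesz basis on the image of the measure under a diffeomorphism arbitrarily $C^1$-close to the identity. If it is greater than $s$, no Lipschitz image will do. The theorem holds in $\br^d$, and the existence part holds for every Frostman measure on a uniformly disconnected set. With no assumption on its dimension, every such sequence gives a Riesz basis for some singular measure. The gap condition cannot be replaced by any bound on the density.
\end{abstract}

\maketitle
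\tableofcontents

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ for a countable set $\Lambda\subset\br^d$. Given a finite Borel measure $\nu$, the family $E(\Lambda)$ is a {\it frame} for $L^2(\nu)$, with bounds $A_-,A_+>0$, if
$$A_-\|f\|^2\leq\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\leq A_+\|f\|^2,\quad(f\in L^2(\nu)).$$
It is a {\it Bessel sequence} if the second inequality holds. It is a {\it Riesz basis} if it is complete and
$$A_-\sum|c_\lambda|^2\leq\Big\|\sum c_\lambda e_\lambda\Big\|^2\leq A_+\sum|c_\lambda|^2$$
for all finite sums. A Riesz basis is a frame with the same bounds.

For Lebesgue measure on an interval, the frame property is almost entirely a matter of counting. The following theorem goes back to Duffin and Schaeffer \cite{DuSc52}, Beurling, and Landau \cite{Lan67}; see \cite{OS02} for its history and for the critical case.

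\begin{theorem}\label{th1.1}
Let $\Lambda\subset\br$ be uniformly discrete. If its lower Beurling density is greater than $1$, then $E(\Lambda)$ is a frame for $L^2[0,1]$. If it is less than $1$, then $E(\Lambda)$ is not a frame.
\end{theorem}

So the necessary density condition has a converse, in which the arithmetic of $\Lambda$ plays no part. Our subject is the corresponding converse for fractal measures.

\begin{definition}
We call $\Lambda$ a {\it Bessel spectrum}, a {\it frame spectrum} or a {\it Riesz spectrum} for $\nu$ when $E(\Lambda)$ is a Bessel sequence, a frame or a Riesz basis for $L^2(\nu)$. Let $B(x,r)$ be the closed ball, and put
$$K_\Lambda(r)=\sup_{x\in\br^d}\#(\Lambda\cap B(x,r)).$$
The {\it Beurling dimension} $\dim^+(\Lambda)$ is the infimum of the $\beta>0$ such that $K_\Lambda(r)=O(r^\beta)$ as $r\to\infty$ (see \cite{CKS08}).
\end{definition}

\begin{definition}
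Let $R$ be $\rho>1$ times an orthogonal matrix, and let $B\subset\br^d$ have $N\geq2$ elements. The maps $x\mapsto R^{-1}(x+b)$, $b\in B$, have a compact attractor $X_B$ and an invariant probability measure $\mu_B$ with equal weights \cite{Hut81}. We say that $\mu_B$ is a {\it separated affine IFS measure} if the sets $R^{-1}(X_B+b)$ are disjoint. Then $X_B$ has Hausdorff dimension $s=\log_\rho N$, and $\mu_B$ is a multiple of the $s$-dimensional Hausdorff measure on $X_B$.
\end{definition}

Fourier analysis on these measures began with the orthonormal bases of Jorgensen and Pedersen \cite{JP98}. Dutkay, Han, Sun and Weber found a substitute for the necessary half of Theorem \ref{th1.1}.

\begin{theorem}\label{th1.4}\cite{DHSW11}
Let $\mu_B$ be a separated affine IFS measure of dimension $s$. Every Bessel spectrum $\Lambda$ for $\mu_B$ satisfies $\dim^+(\Lambda)\leq s$. Equality holds if $\Lambda$ is a frame spectrum and $\sup_{\lambda\in\Lambda}\dist((R^*)^{-p}\lambda,\Lambda)<\infty$ for some $p\geq1$.
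\end{theorem}

They expected the last hypothesis to be removable, so that one could read the dimension of the fractal from any frame spectrum. This is not so. Dai, He and Lai \cite{DHL13} found orthonormal bases of Beurling dimension zero, and An and Lai \cite{AL23} found arbitrarily sparse ones. The upper bound was extended to other measures in \cite{HKTW18,Shi21}, and a lower bound in terms of Fourier decay is in \cite{ILLW22}.

Much less is known about sufficiency. For a fixed measure no density condition is enough. The set $\{3^n\}$ is not a Bessel spectrum for the middle-third Cantor measure \cite{DHSW11}. De Dios Pont, Liehr and Taylor \cite{DLT26} have recently shown that this measure has no frame spectrum at all, which answers a question of Strichartz \cite{Str00}; see also \cite{FSW26}. It does have Riesz sequences of full Beurling dimension \cite{DEL21}, and some other fractal measures have frames but no orthonormal basis of exponentials \cite{HLL13,LW17}. In these constructions the frequencies are made to fit the measure. The opposite problem, to fix the frequencies and describe the measures, was studied for orthonormal bases by Dutkay and Jorgensen \cite{DJ13}.

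A $C^1$ change of variable preserves Hausdorff dimension but not arithmetic structure. It is therefore natural to ask whether the bound in Theorem \ref{th1.4} is the only obstruction that survives such changes. We answer this for the following classical type of sequence.

\begin{definition}\label{defgap}
An infinite set $\Lambda\subset\br^d$, with finitely many points in each ball, is a {\it gap set} if
$$\lim_{|\lambda|\to\infty}\dist(\lambda,\Lambda\setminus\{\lambda\})=\infty\quad\mbox{and}\quad\sup_{\lambda\in\Lambda}\dist(-\lambda,\Lambda)=\infty.$$
The second condition is automatic for sets in a half-line or an orthant. In particular, every real sequence $\lambda_1<\lambda_2<\cdots$ with $\lambda_{n+1}-\lambda_n\to\infty$ is a gap set.
\end{definition}

Our main result is Theorem \ref{thmain}. For a separated affine IFS measure of dimension $s$ and a gap set $\Lambda$, it gives the following analogue of Theorem \ref{th1.1}. {\it If $\dim^+(\Lambda)<s$, then $\Lambda$ is a Riesz spectrum for the image of the measure under a diffeomorphism arbitrarily $C^1$-close to the identity. If $\dim^+(\Lambda)>s$, then $\Lambda$ is not even a Bessel spectrum for any Lipschitz image.} No frequency is added, removed or moved. For instance, the functions $e^{2\pi in^2x}$, $n\geq1$, form a Riesz basis on a slightly bent copy of the middle-third Cantor set. It follows that a gap set is a Riesz spectrum for measures of every dimension between $\dim^+(\Lambda)$ and $d$ (Corollary \ref{cordim}).

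Section \ref{secpre} contains a procedure that completes a Riesz sequence to a Riesz basis by changing the measure (Proposition \ref{prflex}). In Section \ref{secgap} we combine it with Riesz products and show that every gap set, of any dimension, is a Riesz spectrum for a singular measure (Theorem \ref{thgap}). We also show that there are arbitrarily sparse sets which are not frame spectra for any measure (Theorem \ref{thno}), so the gap condition cannot be dropped. The main theorem is proved in Section \ref{secbeu}. There we move the pieces of the fractal at random, an idea used by Bluhm \cite{Blu96} and Ekstr\"om \cite{Eks16} to obtain Fourier decay. The effect on the Gram matrix is controlled by the chaining method of Rudelson and Vershynin \cite{RV08}. Completeness is obtained by giving the motion a small bias at a sparse set of scales.

\section{Preliminaries}\label{secpre}

We write $\widehat\sigma(\xi)=\int e_\xi\,d\sigma$ and identify a density with its measure. The Dirac mass at $y$ is $\delta_y$, and $\one_\lambda$ is the unit vector of $\ell^2(\Lambda)$ at $\lambda$. Trigonometric polynomials may have arbitrary frequencies in $\br^d$. All sets of frequencies satisfy $K_\Gamma(1)<\infty$. If $\Psi$ is rapidly decreasing, a covering by balls of radius $r$ gives
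\begin{equation}\label{eqsum}
\sum_{\gamma\in\Gamma,\ |\gamma-t|\geq Dr}\left|\Psi\Big(\frac{\gamma-t}{r}\Big)\right|\leq\frac{C_\Psi K_\Gamma(r)}{1+D},\quad(t\in\br^d,\ r>0,\ D\geq0).
\end{equation}

For a finite real measure $\sigma$, let $G_\Gamma(\sigma)$ be the Hermitian matrix $(\widehat\sigma(\gamma'-\gamma))_{\gamma,\gamma'\in\Gamma}$. For finitely supported $c$ we have
$$\ip{G_\Gamma(\sigma)c}{c}=\int|p_c|^2\,d\sigma,\quad\mbox{where }p_c=\sum_{\gamma\in\Gamma}c_\gamma e_\gamma.$$
When $\Lambda$ is fixed we write $G=G_\Lambda$ and
$$T_\sigma g=\Big(\int g\,\cj{e_\lambda}\,d\sigma\Big)_{\lambda\in\Lambda}.$$
Thus $G(\sigma)c=T_\sigma p_c$. Since $T_\sigma e_\xi$ is part of a column of $G_{\Lambda\cup\{\xi\}}(\sigma)$, its norm is at most the norm of that matrix.

\begin{lemma}\label{lembasic}
Let $\sigma$ be a real measure, $\nu$ a positive measure, and $h\in C_c^\infty(\br^d)$ a real function.
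\begin{enumerate}
\item[(i)] If $|\sigma|\leq\tau\nu$, then $\|G_\Gamma(\sigma)\|\leq\tau\|G_\Gamma(\nu)\|$.
\item[(ii)] $G_\Gamma(\sigma*\delta_y)=D_y^*G_\Gamma(\sigma)D_y$, where $D_y$ is diagonal with entries $e_\gamma(y)$. Hence convolving $\sigma$ with a probability measure does not increase $\|G_\Gamma(\sigma)\|$.
\item[(iii)] $G_\Gamma(h)$ is bounded, and $G_\Gamma(h*\delta_y)\to G_\Gamma(h)$ in norm as $y\to0$.
\item[(iv)] Let $\Lambda$ be a gap set. Then $G_\Lambda(h)-\widehat h(0)I$ is compact, and $\|G_{L\Lambda}(h)-\widehat h(0)I\|\to0$ as $L\to\infty$. If $h\geq0$ and $h\neq0$, then $G_\Lambda(h)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the formula for the quadratic form, and (iii) follows from \eqref{eqsum} and Schur's test. By \eqref{eqsum}, the off-diagonal row sums of $G_\Lambda(h)$ tend to zero at infinity, and those of $G_{L\Lambda}(h)$ tend to zero uniformly as $L\to\infty$. This gives the first two assertions of (iv).

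The last assertion is classical \cite{Kah62}, and here is a short proof. It suffices to show injectivity. Choose a nonzero $h_0\geq0$ in $C_c^\infty$ and $r>0$ with $h_0*\delta_y\leq h$ for $|y|<r$. If $G_\Lambda(h)c=0$, then all the vectors $D_yc$, $|y|<r$, lie in the kernel of $G_\Lambda(h_0)$, which has finite dimension. Distinct exponentials are linearly independent on a ball, so $c$ is finitely supported. Then $p_c$ vanishes on the open set $\{h>0\}$, and $c=0$.
\end{proof}

The next proposition collects two known necessary conditions (compare \cite{DHSW11,HLL13}).

\begin{proposition}\label{prnec}
Let $\nu$ be a probability measure.
\begin{enumerate}
\item[(i)] If $\Lambda$ is a Bessel spectrum for $\nu$ with bound $A_+$, then
$$K_\Lambda(r)\,\nu\big(B(x,1/(20r))\big)\leq4A_+,\quad(x\in\br^d,\ r>0).$$
\item[(ii)] If a gap set is a frame spectrum for $\nu$, then $\nu$ is singular and has no atoms.
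\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $U=B(x,1/(20r))$ and let $f$ equal $e_t$ on $U$ and zero elsewhere. Then $\|f\|^2=\nu(U)$, and $|\ip{f}{e_\lambda}|\geq\nu(U)/2$ whenever $|\lambda-t|\leq r$.

(ii) By (i) there are no atoms. If $\nu$ is not singular, there is $f\in L^2(\nu)$ such that $f\,d\nu$ is Lebesgue measure on a bounded set $S$ of positive volume. The lower frame inequality for $fe_t$ says that $\sum_\lambda|\widehat{f\nu}(t-\lambda)|^2\geq A_-\|f\|^2$ for all $t$. By Plancherel's theorem the integral of the left side over $B(0,r)$ is at most $K_\Lambda(r)|S|$. This is a contradiction, since $K_\Lambda(r)=o(r^d)$ for a gap set.
\end{proof}

We now describe the change of measure that we will iterate. It makes one distant exponential slightly correlated with a chosen function $f$, and has almost no other effect on low frequencies.

\begin{definition}\label{defflex}
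Let $\Lambda$ be a gap set. Let $\cS$ be a family of probability measures, supported in a common ball, such that $G(\nu)-I$ is compact for all $\nu\in\cS$. We call $\cS$ {\it flexible} if for every trigonometric polynomial $f\neq0$ and every $\tau\in(0,1)$ there is $a_0>0$ with the following property. For all $\nu\in\cS$, $0<a\leq a_0$, $\eta>0$ and finite $F\subset\br^d$, there are $\nu'\in\cS$ and $\lambda\in\Lambda\setminus F$ such that
\begin{align}
&|\widehat{\nu'}(\xi)-\widehat\nu(\xi)|<\eta,\quad(\xi\in F),\label{eqs1}\\
&\|T_{\nu'}e_\xi-T_\nu e_\xi-a\ip{e_\xi}{f}_\nu\one_\lambda\|<\eta,\quad(\xi\in F),\label{eqs2}\\
&\|G(\nu')-G(\nu)\|<\tau\|G(\nu)\|+\eta.\label{eqs3}
\end{align}
The passage from $\nu$ to $\nu'$ is a {\it step} of {\it size} $\tau$ and {\it precision} $(F,\eta)$.
\end{definition}

\begin{proposition}\label{prflex}
Let $\cS$ be flexible, let $0<A_-<1<A_+$, and suppose that $\nu_0\in\cS$ and the spectrum of $G(\nu_0)$ lies in $(A_-,A_+)$. For every $\tau_0>0$ there is a sequence of steps from $\nu_0$, with sizes at most $\tau_0$ and tending to zero, whose measures converge weakly to a measure for which $\Lambda$ is a Riesz spectrum with bounds $A_-,A_+$. At each step, any $\nu'$ with sufficiently fine precision may be used.
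\end{proposition}

The sequence is allowed to be finite, in which case its limit is its last term.

\begin{proof}
Call $\nu\in\cS$ {\it admissible} if the spectrum of $G(\nu)$ lies in $(A_-,A_+)$. Let $d_\nu(g)$ be the distance in $L^2(\nu)$ from $g$ to the span of $E(\Lambda)$, and put $\theta=\frac14\min(1-A_-,A_+-1)$. The main point is the following lemma.

\begin{lemma}\label{lembatch}
Let $\nu$ be admissible, let $g$ be a trigonometric polynomial with $d_\nu(g)>0$, and let $0<\tau\leq\theta/(2A_+)$. Then finitely many sufficiently precise steps of size $\tau$ lead from $\nu$ to an admissible $\nu'$ with
$$d_{\nu'}(g)^2\leq\Big(1-\frac{\theta}{2A_+}\Big)d_\nu(g)^2.$$
\end{lemma}

\begin{proof}
Fix a small $\eta_0>0$. The operator $T_\nu$ is bounded on $L^2(\nu)$ and vanishes on the orthogonal complement of $E(\Lambda)$. So there is a finite combination $p$ of elements of $E(\Lambda)$ such that
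$$\|g-p\|_\nu\leq(1+\eta_0)d_\nu(g),\qquad\|T_\nu f\|\leq\eta_0,\quad\mbox{where }f=\frac{g-p}{\|g-p\|_\nu}.$$
Take $a_0$ for this $f$ and $\tau$, and choose an integer $M$ with $a:=\sqrt{\theta/M}\leq a_0$. We make $M$ steps with the same $f$ and $a$, obtaining measures $\nu=\nu^0,\nu^1,\dots,\nu^M$ and frequencies $\lambda_1,\dots,\lambda_M$. Put
$$\Delta_i=G(\nu^i)-G(\nu^{i-1}),\qquad u_i=T_{\nu^i}f.$$
The operators $\Delta_i$ are compact and self-adjoint.

Between the steps we choose finite sets $\Lambda_0\subset\Lambda_1\subset\cdots$ in $\Lambda$, with coordinate projections $P_i$. The order of the choices is $\Lambda_0,\nu^1,\Lambda_1,\nu^2,\dots$. We write $\approx$ for an error whose norm can be made as small as we like, by taking each set large enough and each step precise enough in terms of the earlier choices. By compactness we can arrange that
$$G(\nu)-I\approx P_0(G(\nu)-I)P_0,\qquad\Delta_i\approx P_i\Delta_iP_i,\qquad u_i\approx P_iu_i,$$
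and that $\lambda_i\in\Lambda_i\setminus\Lambda_{i-1}$.

By \eqref{eqs1}, $\|f\|_{\nu^i}\approx1$. By \eqref{eqs2}, applied to the frequencies of $f$,
\begin{equation}\label{equ}
u_i\approx u_0+a(\one_{\lambda_1}+\dots+\one_{\lambda_i}).
\end{equation}
For unit vectors $c$ supported in $\Lambda_{i-1}$, the same condition gives
$$\Delta_ic\approx a\ip{p_c}{f}_{\nu^{i-1}}\one_{\lambda_i}=a\ip{c}{u_{i-1}}\one_{\lambda_i}.$$
Let $x\otimes y$ be the operator $c\mapsto\ip{c}{y}x$, and let $\Pi_i=P_i-P_{i-1}$. Since $\Delta_i$ is self-adjoint, we conclude that
$$\Delta_i\approx\Pi_i\Delta_i\Pi_i+a(\one_{\lambda_i}\otimes u_{i-1}+u_{i-1}\otimes\one_{\lambda_i}).$$
Sum over $i\leq j$ and use \eqref{equ}. The terms containing $u_0$ have total norm at most $2a\sqrt M\|u_0\|\leq\eta_0$. Up to these terms,
\begin{equation}\label{eqblock}
G(\nu^j)-I\approx P_0(G(\nu)-I)P_0+\Big[\sum_{i\leq j}\Pi_i\Delta_i\Pi_i+a^2\sum_{i,l\leq j,\ i\neq l}\one_{\lambda_i}\otimes\one_{\lambda_l}\Big].
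\end{equation}

Suppose inductively that $\nu^0,\dots,\nu^{j-1}$ are admissible. Then $\|\Delta_i\|\leq\theta$ for $i\leq j$, by \eqref{eqs3}. The operator in brackets acts on the range of $I-P_0$, and its norm is at most $\theta+Ma^2=2\theta$. So the right side of \eqref{eqblock} is an orthogonal direct sum. Hence the spectrum of $G(\nu^j)$ lies within $2\eta_0$ of the convex hull of $[1-2\theta,1+2\theta]$ and the spectrum of $G(\nu)$. If $\eta_0$ is small, $\nu^j$ is admissible.

Finally let $\nu'=\nu^M$ and $z=M^{-1/2}\sum_i\one_{\lambda_i}$. Then $\|p_z\|_{\nu'}^2\leq A_+$, and by \eqref{equ},
$$|\ip{f}{p_z}_{\nu'}|=|\ip{u_M}{z}|\geq\sqrt\theta-2\eta_0.$$
Therefore $d_{\nu'}(f)^2\leq1-\theta/A_++O(\eta_0)$. Since $d_{\nu'}(g)=\|g-p\|_\nu\,d_{\nu'}(f)$, the lemma follows for small $\eta_0$.
\end{proof}

To finish the proof of the proposition, let $\xi_1,\xi_2,\dots$ list the points of $\mathbb Q^d$, each infinitely often. At stage $j$, apply Lemma \ref{lembatch} finitely many times, with $\tau\leq\min(\tau_0,1/j)$, until some finite combination $p_j$ of elements of $E(\Lambda)$ satisfies
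\begin{equation}\label{eqapprox}
\int|e_{\xi_j}-p_j|^2\,d\nu<1/j
\end{equation}
for the current measure $\nu$. By \eqref{eqs1}, each step can be made so precise that the finitely many strict inequalities \eqref{eqapprox} already obtained remain true. We also require the $i$-th step to change $\widehat\nu(\xi_l)$ by less than $2^{-i}$ for all $l\leq i$. The measures then converge weakly.

The Riesz inequalities for finite sums pass to the limit. So does \eqref{eqapprox}, with $\leq$ in place of $<$. Hence the closed span of $E(\Lambda)$ contains every $e_\xi$ with $\xi\in\mathbb Q^d$, and these functions are complete.
\end{proof}

\section{Gap sets}\label{secgap}

\begin{theorem}\label{thgap}
Let $\Lambda$ be a gap set and $U$ a closed ball. There is a singular probability measure without atoms, with support $U$, for which $\Lambda$ is a Riesz spectrum. For $0<\epsilon<1$, the bounds can be taken to be $1\pm\epsilon$ if the radius of $U$ is large enough.
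\end{theorem}

\begin{proof}
Let $\cS$ consist of the smooth probability densities that are supported in $U$ and positive in its interior. We check that $\cS$ is flexible, with $a_0=\tau/(2\|f\|_\infty)$. For $h\in\cS$ put
$$h'=N_\lambda^{-1}h\,\big(1+2a\Rea(\cj fe_\lambda)\big),$$
where $N_\lambda$ makes the integral equal to one. Let $\lambda\in\Lambda$ run through a sequence with $\dist(-\lambda,\Lambda)\to\infty$. Then $|\lambda|\to\infty$, so $N_\lambda\to1$ and \eqref{eqs1} holds eventually. Since $|h'-h|\leq(\tau+o(1))h$, Lemma \ref{lembasic}(i) gives \eqref{eqs3}. For $\gamma\in\Lambda$,
$$N_\lambda(T_{h'}e_\xi)(\gamma)=(T_he_\xi)(\gamma)+a\,\widehat{\cj fh}(\xi+\lambda-\gamma)+a\,\widehat{fh}(\xi-\lambda-\gamma).$$
At $\gamma=\lambda$ the second term is $a\ip{e_\xi}{f}_h$. Its values at the other $\gamma$, and all the values of the third term, tend to zero in $\ell^2(\Lambda)$ by \eqref{eqsum} and Definition \ref{defgap}. This proves \eqref{eqs2}.

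By Lemma \ref{lembasic}(iv), $G(h)$ is invertible for every $h\in\cS$. If $U$ is large, a suitable dilate and translate of a fixed density satisfies $\|G(h)-I\|<\epsilon$. Now apply Proposition \ref{prflex}. The limit is singular and has no atoms, by Proposition \ref{prnec}(ii).

To get full support, take nonzero continuous functions $\psi_j\geq0$ supported in the interior of $U$, such that every open subset of the interior contains the support of one of them. Let $I_j>0$ be the integral of $\psi_j$ just before the $j$-th step. Make the $i$-th step so precise that it changes the integral of $\psi_j$ by less than $2^{-i-1}I_j$ for all $j\leq i$. This is possible because $\psi_j$ is a uniform limit on $U$ of trigonometric polynomials. In the limit every $\psi_j$ has positive integral.
\end{proof}

\begin{remark}
For $U=[0,1]$, take the inverse of the distribution function of this measure. We find that, whenever $\lambda_{n+1}-\lambda_n\to\infty$ with $\lambda_n$ increasing, there is a homeomorphism $\varphi$ of $[0,1]$ such that the functions $e^{2\pi i\lambda_n\varphi(x)}$ form a Riesz basis for $L^2[0,1]$.
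\end{remark}

The next result shows that sparseness alone does not make a set a frame spectrum.

\begin{theorem}\label{thno}
Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is an infinite set $\Lambda\subset\bn$, with $K_\Lambda(r)\leq2\Phi(r)$ for $r\geq1$, which is not a frame spectrum for any probability measure on $\br$.
\end{theorem}

\begin{proof}
Call $F\subset\bz$ {\it $C$-thin} if $K_F(r)\leq C\Phi(r)$ for all $r\geq1$. Let $F_1,F_2,\dots$ be finite $C$-thin sets. Suppose that the distance $D_j$ from $F_j$ to the union of its predecessors is at least $2$, and that $\Phi(D_j/2)$ is at least the size of that union. Then $\bigcup F_j$ is $(C+1)$-thin, as one sees by considering the last $F_j$ that a given interval meets. Applying this to translates of all the finite $1$-thin sets, we obtain a $2$-thin set $\Lambda\subset\bn$ that contains a translate of each of them.

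Suppose that $\Lambda$ is a frame spectrum for $\nu$, and put $m(F)=\sum_{n\in F}|\widehat\nu(n)|^2$. The frame inequalities for $e_{-t}$ give
$$A_-\leq m(\Lambda+t)\leq A_+,\quad(t\in\bz).$$
So $m(F)\leq A_+$ for every finite $1$-thin set. A finite $3$-thin set splits into six $1$-thin sets, by taking every sixth element; indeed $\lceil n/6\rceil\leq\max(1,n/3)$. Hence $m(F)\leq6A_+$ for every finite $3$-thin set.

On the other hand, each $\Lambda+t$ contains a finite set with $m\geq A_-/2$, and this set is $2$-thin and lies to the right of $t$. Choose such sets $F_j$ for a rapidly increasing sequence $t_j$. Then $F_1\cup\dots\cup F_n$ is $3$-thin and has $m\geq nA_-/2$. This is impossible for large $n$.
\end{proof}

\section{Beurling dimension}\label{secbeu}

\begin{definition}
A compact set $X\subset\br^d$ is {\it uniformly disconnected} if there is $c_0\in(0,1)$ such that, for every $r>0$, $X$ is a finite union of sets of diameter at most $r$ at mutual distances at least $c_0r$.
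\end{definition}

We write $\varphi_*\mu$ for the image of $\mu$ under $\varphi$.

\begin{theorem}\label{thmain}
Let $\mu$ be a probability measure on $\br^d$ with compact, uniformly disconnected support $X$. Assume that
\begin{equation}\label{eqfrost}
\mu(B(x,r))\leq Cr^s,\quad(x\in\br^d,\ r>0).
\end{equation}
Let $\Lambda$ be a gap set and $0<\epsilon<1$.

(a) If $\dim^+(\Lambda)<s$, there is a $C^1$ diffeomorphism $\varphi$ of $\br^d$ with
\begin{equation}\label{eqclose}
\sup_x\big(|\varphi(x)-x|+\|D\varphi(x)-I\|\big)<\epsilon,\qquad D\varphi=I\mbox{ on }X,
\end{equation}
such that $\Lambda$ is a Riesz spectrum for $\varphi_*\mu$. Moreover, for every sufficiently large $L$ there is a diffeomorphism $\varphi$ satisfying \eqref{eqclose} such that $\Lambda$ is a Riesz spectrum for $(L\varphi)_*\mu$ with bounds $1\pm\epsilon$.

(b) Assume in addition that $\sup_x\mu(B(x,r))\geq cr^s$ for $0<r\leq1$, with $c>0$. If $\dim^+(\Lambda)>s$, then $\Lambda$ is not a Bessel spectrum for $\varphi_*\mu$ for any Lipschitz map $\varphi$.

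All the hypotheses on $\mu$ hold for a separated affine IFS measure, with $s$ its Hausdorff dimension.
\end{theorem}

Part (b) follows at once from Proposition \ref{prnec}(i), and the last sentence is standard. We prove (a) after fixing notation and establishing three lemmas.

Fix $\beta$ with $\dim^+(\Lambda)<\beta<s$, and put
$$[\Gamma]=\sup_{r\geq1}r^{-\beta}K_\Gamma(r).$$
Then $[\Lambda\cup F]<\infty$ for finite $F$, and $[L\Lambda]\leq[\Lambda]$ for $L\geq1$.

Fix $q>\max(2,1/c_0)$ and let $r_k=q^{-k}$. For $k\geq1$ let $\cC_k$ be a partition of $X$ into sets of diameter at most $r_k$ at mutual distances at least $c_0r_k$. We call them the {\it cells of generation $k$}, and we regard cells of different generations as distinct. The partitions are nested. For $Q\in\cC_k$ put $m_Q=\mu(Q)$, so that $0<m_Q\leq Cr_k^s$. Also $\#\cC_k\leq Cr_k^{-d}$.

A {\it displacement} is a family $v=(v_Q)$ of vectors, indexed by the cells, such that
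$$|v|_k:=r_k^{-1}\max_{Q\in\cC_k}|v_Q|$$
is at most $1$ and tends to zero. Let $Q_j(x)$ be the cell of generation $j$ that contains $x\in X$, and put
$$\varphi_k(x)=x+\sum_{j<k}v_{Q_j(x)},\qquad\varphi(x)=\lim_{k\to\infty}\varphi_k(x).$$
Note that $\varphi_k$ is a translation on each cell of generation $k$.

The map $\varphi$ has a $C^1$ extension to $\br^d$. For $Q\in\cC_k$ take a smooth function $0\leq\vartheta_Q\leq1$ which equals $1$ within distance $c_0r_k/5$ of $Q$, vanishes beyond distance $2c_0r_k/5$, and has gradient $O(1/r_k)$. Set
$$\varphi(x)=x+\sum_k\sum_{Q\in\cC_k}\vartheta_Q(x)v_Q.$$
The derivative of the $k$-th term is $O(|v|_k)$, and is supported where $c_0r_k/5\leq\dist(x,X)\leq2c_0r_k/5$. These regions are disjoint, so the series of derivatives converges uniformly. Consequently $\varphi$ is a diffeomorphism satisfying \eqref{eqclose} as soon as $\sup_k|v|_k$ is small enough.

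Next we introduce randomness. Fix a real $\psi\in C_c^\infty$, supported in the unit ball, such that $\kappa=\psi^2$ has integral one. Let $\kappa^w(x)=w^{-d}\kappa(x/w)$, and put
$$w_k=r_k/k,\qquad\kappa_k=\kappa^{w_k},\qquad\kappa_{\geq k}=\kappa_k*\kappa_{k+1}*\cdots.$$
We say that generation $k$ is chosen in the {\it standard} way if the $v_Q$, $Q\in\cC_k$, are independent of each other and of the earlier generations, with density $\kappa_k$. In that case $|v|_k\leq1/k$. To any displacement we attach the smooth densities
$$\nu_k=(\varphi_k)_*\mu*\kappa_{\geq k}.$$
They are supported in a fixed ball and converge weakly to $\varphi_*\mu$. The density $\nu_k$ depends only on the generations before $k$. If generation $k$ is standard, then $\nu_k$ is the conditional expectation of $\nu_{k+1}$.

We call $v$ {\it regular} if $G_\Gamma(\nu_k)\to G_\Gamma(\varphi_*\mu)$ in norm for every $\Gamma$ with $[\Gamma]<\infty$. In that case $G(\varphi_*\mu)-I$ is compact, by Lemma \ref{lembasic}(iv).

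The first lemma is a variant of the restricted isometry estimate of \cite{RV08}. It matters that a single random variable $W$ serves all sets $\Gamma$.

\begin{lemma}\label{lemrip}
Let $\sigma_1,\dots,\sigma_n$ be independent random positive measures on $B(0,D)$, $D\geq2$, with nonrandom masses $m_i>0$ of sum one. Let $\sigma=\sum\sigma_i$, $\cj\sigma=\Ex\sigma$ and $m=\max m_i$. For $0<w\leq1$ put $\ell=\log(2nD/w)$. There is a random variable $W\geq0$ with
$$\Ex W\leq C\big(\ell^2(mw^{-\beta})^{1/2}+\ell^4mw^{-\beta}\big)$$
such that, for every $\Gamma$ with $[\Gamma]<\infty$,
$$\|G_\Gamma(\sigma*\kappa^w)-G_\Gamma(\cj\sigma*\kappa^w)\|\leq W\big([\Gamma]+\|G_\Gamma(\cj\sigma*\kappa^w)\|\big).$$
Here $C$ depends only on $d$ and $\psi$.
\end{lemma}

\begin{proof}
For a trigonometric polynomial $p=\sum b_\xi e_\xi$ let $\|p\|_A=\sum|b_\xi|(1+w|\xi|)$. Put $u=w^\beta$ and
$$\cP=\Big\{p:\|p\|_A\leq1,\ \int|p|^2d\cj\sigma\leq u\Big\},\qquad Z=\sup_{p\in\cP}\Big|\int|p|^2d(\sigma-\cj\sigma)\Big|.$$
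We claim that
\begin{equation}\label{eqZ}
\Ex Z\leq C\big(\ell^2\sqrt{mu}+\ell^4m\big).
\end{equation}
Given the $\sigma_i$, choose independent points $y_i$ with laws $\sigma_i/m_i$. By Jensen's inequality, replacing $\sigma_i$ by $m_i\delta_{y_i}$ does not decrease $\Ex Z$, and it does not change $\cj\sigma$. So we may assume that $\sigma_i=m_i\delta_{y_i}$ with independent $y_i$. By symmetrization,
$$\Ex Z\leq2\,\Ex\sup_{p\in\cP}\Big|\sum_i\varepsilon_im_i|p(y_i)|^2\Big|,$$
where the $\varepsilon_i$ are independent random signs. Fix the points and let $\|p\|_y=\max_i|p(y_i)|$. For $p,p'\in\cP$ we have
\begin{equation}\label{eqincr}
\sum_im_i^2\big(|p(y_i)|^2-|p'(y_i)|^2\big)^2\leq4m(u+Z)\|p-p'\|_y^2.
\end{equation}

We bound the covering numbers $N(t)$ of $\cP$ for $\|\cdot\|_y$ by Maurey's argument. Every $p\in\cP$ is a convex combination of atoms $ze_\xi/(1+w|\xi|)$ with $|z|\leq1$. Let $0<t\leq1$. Atoms with $|\xi|>2/(wt)$ are within $t/2$ of zero, so the set of all atoms has a $t/2$-net of size $(CD/(wt))^{2d+2}$ for the supremum norm on $B(0,D)$. By Hoeffding's inequality and a union bound over the $n$ points, $p$ is within $t/2$ in $\|\cdot\|_y$ of an average of $O(t^{-2}\log(2n))$ atoms. Therefore
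$$\log N(t)\leq Ct^{-2}\log^2\frac{2nD}{wt}.$$
Replacing $p$ by a member of $\cP$ at distance at most $m$ changes the signed sum by at most $2m$. So Dudley's inequality \cite[Chapter 11]{LT91}, truncated at the scale $m\geq1/n$, and \eqref{eqincr} bound the expectation over the signs by $Cm+C\ell^2\sqrt{m(u+Z)}$. Hence
$$\Ex Z\leq Cm+C\ell^2\sqrt{m(u+\Ex Z)}.$$
Since $Z\leq1$, this gives \eqref{eqZ}.

By homogeneity, every trigonometric polynomial satisfies
\begin{equation}\label{eqhom}
\Big|\int|p|^2d(\sigma-\cj\sigma)\Big|\leq Z\Big(\|p\|_A^2+u^{-1}\int|p|^2d\cj\sigma\Big).
\end{equation}
Let $c$ be a finitely supported unit vector on $\Gamma$. For $t\in\br^d$ put
$$p^t=w^{d/2}\sum_{\gamma}c_\gamma\,\widehat\psi(w(\gamma-t))\,e_{\gamma-t}.$$
Plancherel's theorem, applied to $y\mapsto p_c(x+y)w^{-d/2}\psi(y/w)$, gives
$$\int|p_c(x+y)|^2\kappa^w(y)\,dy=\int|p^t(x)|^2\,dt.$$
Let $\Psi(\xi)=(1+|\xi|)|\widehat\psi(\xi)|$. By the Cauchy--Schwarz inequality and \eqref{eqsum},
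$$\|p^t\|_A^2\leq CK_\Gamma(1/w)\,w^d\sum_\gamma|c_\gamma|^2\Psi(w(\gamma-t)).$$
So $\int\|p^t\|_A^2\,dt\leq C[\Gamma]w^{-\beta}$. Integrating \eqref{eqhom} for $p^t$ with respect to $t$ proves the lemma, with $W=CZw^{-\beta}$.
\end{proof}

\begin{lemma}\label{lemsample}
Let $\alpha=(s-\beta)/3$. Fix the generations before $k$. Choose the vectors $v_Q$, $Q\in\cC_k$, independently, with arbitrary laws supported in $B(0,r_k)$, and let $\cj\nu=\Ex\nu_{k+1}$. Choose all later generations in the standard way. Then there is a random variable $V\geq0$ with $\Ex V\leq Cq^{-\alpha k}$ such that
\begin{equation}\label{eqsample}
\|G_\Gamma(\nu_j)-G_\Gamma(\cj\nu)\|\leq V\big([\Gamma]+\|G_\Gamma(\cj\nu)\|\big),\quad(j>k,\ [\Gamma]<\infty).
\end{equation}
The constant does not depend on $k$, on the earlier generations or on the laws. Almost surely $v$ is regular, and \eqref{eqsample} also holds with $\varphi_*\mu$ in place of $\nu_j$.
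\end{lemma}

\begin{proof}
For $j\geq k$ we have $\nu_{j+1}=\big(\sum_{Q\in\cC_j}\sigma_Q\big)*\kappa_{j+1}$, where
$$\sigma_Q=(\varphi_j)_*(\mu|_Q)*\delta_{v_Q}*\kappa_{\geq j+2}.$$
Given the generations before $j$, these measures are independent. Apply Lemma \ref{lemrip} with $w=w_{j+1}$. Here $\ell\leq Cj$ and $mw^{-\beta}\leq Cj^\beta q^{-j(s-\beta)}$. So we obtain a variable $W_j$ whose conditional expectation is at most $Cq^{-\alpha j}$, and which controls the difference between $G_\Gamma(\nu_{j+1})$ and its conditional expectation. That expectation is $G_\Gamma(\cj\nu)$ for $j=k$, and $G_\Gamma(\nu_j)$ for $j>k$.

In passing to $\nu_{j+1}$, the quantity $[\Gamma]+\|G_\Gamma(\cdot)\|$ grows at most by the factor $1+W_j$. Summing the differences gives \eqref{eqsample} with
$$V=\prod_{j\geq k}(1+W_j)-1,\qquad\Ex V\leq\prod_{j\geq k}(1+Cq^{-\alpha j})-1\leq C'q^{-\alpha k}.$$
When $V<\infty$, the operators $G_\Gamma(\nu_j)$ form a Cauchy sequence for every $\Gamma$ with $[\Gamma]<\infty$. Weak convergence of the measures identifies the limit as $G_\Gamma(\varphi_*\mu)$.
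\end{proof}

The third lemma produces steps by moving mass. Multiplying by a density, as in Theorem \ref{thgap}, is not available here, because the mass of each cell must stay the same.

\begin{lemma}\label{lemplant}
The measures $\varphi_*\mu$ coming from regular displacements form a flexible family. In a step of size $\tau$ from a regular $v$, the new displacement $v'$ can be chosen so that $v'$ agrees with $v$ in the generations $k<k_0$ and $|v'|_k\leq\tau$ for $k\geq k_0$, where $k_0$ is as large as we wish.
\end{lemma}

\begin{proof}
Put
$$\theta=\frac{\tau}{40q},\qquad a_0=\frac{\tau\sin2\pi\theta}{4\|f\|_\infty}.$$
Let $v$, $a\leq a_0$ and $F$ be given, and put $\nu=\varphi_*\mu$ and $\Gamma=\Lambda\cup F$. We take $k_0\geq2/\tau$ large, and then $\lambda\in\Lambda$ with $\dist(-\lambda,\Lambda)$ large. We write $o(1)$ for a quantity, possibly random, whose norm tends to zero in probability when first $\dist(-\lambda,\Lambda)\to\infty$ and then $k_0\to\infty$. Primes denote objects attached to $v'$.

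Let $k$ be the least integer with $r_k|\lambda|\leq1/20$. Then $k>k_0$ for large $\lambda$, and the vector $z=\theta\lambda/|\lambda|^2$ satisfies $|z|\leq\tau r_k/2$. Keep the generations of $v$ before $k_0$, and choose all the others, except generation $k$, in the standard way.

For each $Q\in\cC_k$ fix $x_Q\in Q$, and define
$$y_Q=\varphi_k'(x_Q),\qquad b_Q=\frac{ia}{\sin2\pi\theta}\cdot\frac{m_Q}{\int_Qe_{-\lambda}(x-x_Q)\,d\mu(x)},$$
$$t_Q=2\Rea\big(b_Q\,\cj{f(y_Q)}\,e_\lambda(y_Q)\big).$$
The integral has modulus at least $m_Q/2$, so $|t_Q|\leq\tau$. The numbers $b_Q$ are not random. Given the generations before $k$, let the $v'_Q$, $Q\in\cC_k$, be independent with laws
$$\kappa_k*\Big(\frac{1+t_Q}{2}\,\delta_z+\frac{1-t_Q}{2}\,\delta_{-z}\Big).$$
Then $|v'|_j\leq\tau$ for all $j\geq k_0$, and $v'$ is almost surely regular by Lemma \ref{lemsample}. Let $\nu'=\varphi'_*\mu$. Since $|\varphi'-\varphi|\leq Cr_{k_0}$ on $X$, condition \eqref{eqs1} holds for large $k_0$.

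Put $\delta^\pm=\frac12(\delta_z\pm\delta_{-z})$. The conditional expectation of $\nu'_{k+1}$ is
$$\cj\nu=\nu_k'*\delta^++\chi,\qquad\chi=\sum_{Q\in\cC_k}t_Q\,(\varphi'_k)_*(\mu|_Q)*\kappa_{\geq k}*\delta^-,$$
and $|\chi|\leq\tau\,\nu'_k*\delta^+$. Regularity of $v$ gives $G_\Gamma(\nu_{k_0})=G_\Gamma(\nu)+o(1)$. Lemma \ref{lemsample}, starting at generation $k_0$, gives $G_\Gamma(\nu'_k)=G_\Gamma(\nu_{k_0})+o(1)$. Since $z\to0$, parts (ii) and (iii) of Lemma \ref{lembasic} now give
$$G_\Gamma(\nu'_k*\delta^+)=G_\Gamma(\nu)+o(1).$$
By Lemma \ref{lembasic}(i), $\|G(\chi)\|\leq\tau\|G(\nu)\|+o(1)$ and $\|G_\Gamma(\cj\nu)\|\leq2\|G_\Gamma(\nu)\|+o(1)$. A second application of Lemma \ref{lemsample}, starting at generation $k$, yields
\begin{equation}\label{eqchi}
G_\Gamma(\nu')=G_\Gamma(\nu)+G_\Gamma(\chi)+o(1).
\end{equation}
This proves \eqref{eqs3} with probability close to one. It also reduces \eqref{eqs2} to
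\begin{equation}\label{eqsignal}
T_\chi e_\xi=a\ip{e_\xi}{f}_\nu\one_\lambda+o(1),\quad(\xi\in F).
\end{equation}

Let $\gamma\in\Lambda$ and $\zeta=\xi-\gamma$. Since $\varphi'_k$ is a translation on each $Q\in\cC_k$,
$$(T_\chi e_\xi)(\gamma)=i\sin(2\pi\zeta\cdot z)\,\widehat{\kappa_{\geq k}}(\zeta)\sum_{Q\in\cC_k}t_Q\,e_\zeta(y_Q)\int_Qe_\zeta(x-x_Q)\,d\mu(x).$$
Write this as $Y^+(\gamma)+Y^-(\gamma)$, where $Y^+$ comes from the term $b_Q\cj{f(y_Q)}e_\lambda(y_Q)$ of $t_Q$, and $Y^-$ from its conjugate.

First take $\gamma=\lambda$. The sine tends to $-\sin2\pi\theta$. The factor $\widehat{\kappa_{\geq k}}(\zeta)$ tends to $1$, because $w_k|\lambda|\leq1/(20k)$. The integral differs from the one in the definition of $b_Q$ by $O(m_Qr_k)$. Hence
$$Y^+(\lambda)=a\sum_{Q\in\cC_k}m_Q\,\cj{f(y_Q)}\,e_\xi(y_Q)+o(1)=a\ip{e_\xi}{f}_\nu+o(1),$$
since $|y_Q-\varphi(x)|\leq Cr_{k_0}$ for $x\in Q$.

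It remains to estimate the other entries. Expand $f$ in exponentials. Then $Y^\pm(\gamma)$ is $\widehat{\kappa_{\geq k}}(\xi-\gamma)$ times a sum of a fixed number of terms of the form
$$S=\sum_{Q\in\cC_k}d_Q\,e_\omega(y_Q),\qquad\omega=\xi'\pm\lambda-\gamma.$$
Here $\xi'$ lies in a fixed finite set, and the $d_Q$ are nonrandom with $|d_Q|\leq Cm_Q$.

For $Q,Q'\in\cC_k$, let $j$ be the first index in $[k_0,k)$ for which they lie in different cells of generation $j$. Then $y_Q-y_{Q'}$ has an independent summand which is the difference of two independent vectors with density $\kappa_j$. So
$$|\Ex\,e_\omega(y_Q-y_{Q'})|\leq|\widehat\kappa(w_j\omega)|^2.$$
For a given $j>k_0$, the pairs with that index share a cell of generation $j-1$, so their total weight $\sum m_Qm_{Q'}$ is $O(r_j^s)$. The pairs with no such index have total weight $O(r_k^s)$. Thus
$$\Ex|S|^2\leq C\Big(|\widehat\kappa(w_{k_0}\omega)|^2+\sum_{k_0<j<k}r_j^s|\widehat\kappa(w_j\omega)|^2+r_k^s\Big).$$
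Multiply by $|\widehat{\kappa_{\geq k}}(\xi-\gamma)|^2\leq|\widehat\kappa(w_k(\xi-\gamma))|^2\leq1$ and sum over $\gamma\in\Lambda$, omitting $\gamma=\lambda$ in the case of $Y^+$. In these sums $\min|\omega|\to\infty$, by Definition \ref{defgap}. So by \eqref{eqsum} the first term contributes a quantity that tends to zero when $k_0$ is fixed. Again by \eqref{eqsum}, the other terms contribute at most
$$C\sum_{j>k_0}r_j^sK_\Lambda(1/w_j)\leq C[\Lambda]\sum_{j>k_0}j^\beta q^{-j(s-\beta)},$$
which tends to zero as $k_0\to\infty$. This proves \eqref{eqsignal}. So for suitable $k_0$ and $\lambda$, all the requirements hold with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(a)]
Let $\tau_0>0$ be so small that $\sup_k|v|_k\leq\tau_0$ implies \eqref{eqclose}. Suppose that we have a regular displacement with $\sup_k|v|_k\leq\tau_0$ for which the spectrum of $G(\varphi_*\mu)$ lies in $(A_-,A_+)$, where $0<A_-<1<A_+$. Apply Proposition \ref{prflex}, using the steps of Lemma \ref{lemplant} with strictly increasing values of $k_0$. Each generation is changed only finitely many times. In the limiting family, $|v|_k$ is at most the size of the last step that changed generation $k$, if there is one. The sizes tend to zero, so the limit is a displacement with $\sup_k|v|_k\leq\tau_0$. The maps converge uniformly on $X$, so the limiting measure is $\varphi_*\mu$ for the limiting map $\varphi$. Thus $\Lambda$ is a Riesz spectrum for $\varphi_*\mu$ with bounds $A_-,A_+$.

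It remains to find the initial displacement. Take $k_1\geq2/\tau_0$. Put $v_Q=0$ in the generations before $k_1$, and choose the others in the standard way.

We begin with the second assertion of (a). By Lemma \ref{lemsample}, if $k_1$ is large there is a regular outcome with $V([\Lambda]+2)<\epsilon/2$. By Lemma \ref{lembasic}(iv), $\|G_{L\Lambda}(\nu_{k_1})-I\|<\epsilon/2$ for all large $L$. Since $[L\Lambda]\leq[\Lambda]$, \eqref{eqsample} gives $\|G_{L\Lambda}(\varphi_*\mu)-I\|<\epsilon$. Now apply the first paragraph to the gap set $L\Lambda$ with $A_\pm=1\pm\epsilon$, and note that $G_{L\Lambda}(\varphi_*\mu)=G_\Lambda((L\varphi)_*\mu)$. Completeness is also preserved by this dilation.

For the first assertion we need $G(\varphi_*\mu)$ to be invertible. It is a compact perturbation of $I$, so we only have to remove its kernel. Lemma \ref{lemsample} applies equally to each of the countably many measures $\mu|_Q/m_Q$. Hence we may choose an outcome that is regular for all of them as well as for $\mu$. Put $\mu_Q=\varphi_*(\mu|_Q)$. Each $G(\mu_Q)-m_QI$ is compact.

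Fix a cell $Q_0\neq X$, and let $n<\infty$ be the dimension of $\mathcal N_0=\ker G(\mu_{Q_0})$. Since $\mu$ has no atoms, there are pairwise disjoint cells $Q_1,\dots,Q_n$ disjoint from $Q_0$. We choose small vectors $z_1,\dots,z_n$ in turn and put
$$\mathcal N_i=\mathcal N_{i-1}\cap\ker G(\mu_{Q_i}*\delta_{z_i}).$$
If $0\neq c\in\mathcal N_{i-1}$, then for every $w>0$ Lemma \ref{lembasic}(iv) gives
$$\int\ip{G(\mu_{Q_i}*\delta_z)c}{c}\kappa^w(z)\,dz=\ip{G(\mu_{Q_i}*\kappa^w)c}{c}>0.$$
So there are arbitrarily small $z_i$ with $c\notin\mathcal N_i$. In this way we reach $\mathcal N_n=\{0\}$.

Add $z_i$ to $v_{Q_i}$ for each $i$. This translates finitely many regular pieces, so the new displacement is regular by Lemma \ref{lembasic}(ii). It satisfies $\sup_k|v|_k\leq\tau_0$ if the $z_i$ are small. Its Gram operator dominates $G(\mu_{Q_0})+\sum_iG(\mu_{Q_i}*\delta_{z_i})$. It is therefore injective, and hence invertible. The first paragraph now applies with suitable $A_\pm$.
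\end{proof}

Recall that $\nu$ is {\it Ahlfors $s$-regular} if $\nu(B(x,r))$ is comparable to $r^s$ for $x$ in its support and $0<r\leq1$.

\begin{corollary}\label{cordim}
Let $\Lambda\subset\br^d$ be a gap set and $0<\epsilon<1$. If $\dim^+(\Lambda)<s<d$, then $\Lambda$ is a Riesz spectrum, with bounds $1\pm\epsilon$, for some Ahlfors $s$-regular probability measure. If $s<\dim^+(\Lambda)$, then it is not a Bessel spectrum for any such measure.
\end{corollary}

\begin{proof}
For the first statement apply Theorem \ref{thmain}(a) to $\mu_B$ with $B=\{0,1\}^d$ and $R=2^{d/s}I$. The second is Proposition \ref{prnec}(i).
\end{proof}

\begin{remark}
For Bessel spectra no gap condition is needed. Apply Lemma \ref{lemsample} for every rational $\beta\in(0,s)$. We obtain a single diffeomorphism satisfying \eqref{eqclose} such that {\it every} set $\Gamma$ with $\dim^+(\Gamma)<s$ is a Bessel spectrum for $\varphi_*\mu$. In contrast, Theorem \ref{thno} gives sets of dimension zero that are not frame spectra for any measure.
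\end{remark}

\begin{remark}
Three cases are not covered by our results. Theorem \ref{thmain} does not decide the critical case $\dim^+(\Lambda)=s$. Its proof uses the gaps of $X$, so it does not apply to connected attractors. Finally, a real perturbation at the frequency $\lambda$ also acts at $-\lambda$. This is why we assume the second condition in Definition \ref{defgap}, and we have not tried to remove it.
\end{remark}

\begin{example}
Let $\mu_3$ be the middle-third Cantor measure, so that $s=\log_32$. By \cite{DLT26} it has no frame spectrum, so some change of variable is unavoidable in Theorem \ref{thmain}. For real $p>1$, the set $\Lambda_p=\{n^p:n\geq1\}$ is a gap set of Beurling dimension $1/p$. If $p>\log_23$, then $\Lambda_p$ is a Riesz spectrum for images of $\mu_3$ under diffeomorphisms arbitrarily $C^1$-close to the identity. If $p<\log_23$, it is not a Bessel spectrum for any Lipschitz image.

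The squares belong to the first case. They also show that the bounds $1\pm\epsilon$ in Theorems \ref{thgap} and \ref{thmain} cannot be improved to $1$. Suppose that $E(\Lambda_2)$ is orthogonal in $L^2(\nu)$. Since $4n=(n+1)^2-(n-1)^2$, we have $\widehat\nu(4n)=0$ for all $|n|\geq2$. So the image of $\nu$ under $x\mapsto4x\bmod1$ has a trigonometric polynomial as its density, and $\nu$ is absolutely continuous. By Proposition \ref{prnec}(ii), $E(\Lambda_2)$ is not a frame for $L^2(\nu)$. Thus the squares give an orthonormal basis for no measure at all, although they give Riesz bases, with bounds arbitrarily close to $1$, in every dimension $s\in(1/2,1)$.
\end{example}

\end{document}
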